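# Thin groups of fractions via midpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dehornoy's theorem that every thin group of fractions satisfies a quadratic isoperimetric inequality. A loop is contracted by repeatedly replacing its edges by midpoints. We also show by an example that the original proof of the companion theorem on automaticity is incorrect. We prove a corrected version that covers all the original applications and needs no Garside element.

## 1. Background and results

Let $M$ be a cancellative monoid in which any two elements have a common right multiple. By Ore's theorem, $M$ embeds in a group of fractions $G=MM^{-1}$. Let $U$ be the group of units of $M$.

For $g,h\in G$, write $g\le h$ if $g^{-1}h\in M$. This is a left-invariant preorder, and $g\le h\le g$ holds exactly when $h\in gU$. On $M$ it is left divisibility, and "divisor" means left divisor unless stated otherwise.

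Following Dehornoy [3], a subset $S\subseteq M$ *spans* $M$ if it generates $M$, contains $1$, satisfies $SU\subseteq S$, and has the following property:

$$s,t\in S\ \text{ and }\ s,t\le x\quad\Longrightarrow\quad st'=ts'\le x\ \text{ for some } s',t'\in S.\tag{$*$}$$

The group $G$ is a *thin group of fractions* if $M$ has a finite spanning set. Throughout, $S$ is such a set.

### The isoperimetric theorem

The main unconditional result of [3], Theorem 1.1, says that $G$ satisfies a quadratic isoperimetric inequality. We prove it at full strength, with units allowed.

**Theorem A.** *Let $T=S^{-1}S$, and let $R$ be the finite set of words of length at most $3$ over $T^{\pm1}$ that represent $1$. Then $G=\langle T\mid R\rangle$, and every word of length $n$ representing $1$ has area at most $2n^2$.*

For Garside groups, where least common multiples exist, the quadratic inequality is due to Dehornoy and Paris [5] and Dehornoy [2]. Later geometric treatments of Garside groups, such as [7], also rely on least common multiples.

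In the generality of Theorem A, the only earlier method I know is Dehornoy's word reversing [3, 4]. The proof in [3] has four stages:

1. construct rectangular grids (Lemma 2.5);
2. deduce that $S$ is closed under right divisors (Proposition 2.7);
3. obtain a presentation of $M$ and a quadratic bound for positive words (Proposition 2.9);
4. rewrite arbitrary words as fractions (Propositions 4.2 and 4.5).

What is new here is the proof. It replaces all four stages by one operation on loops and one choice of a minimal element. It is contained in Section 2 and uses nothing from the later sections. The operation is modelled on Birkhoff's midpoint process for shortening curves [1].

### The automaticity theorem

For $x\in M$, put $D(x)=\{s\in S:s\le x\}$. An element $a$ is *simple* if every divisor $b$ of $a$ with $D(b)=D(a)$ lies in $aU$. A *head* of $x$ is a simple divisor $a$ of $x$ with $D(a)=D(x)$.

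A *normal form* of $x$ is a factorization $x=a_1a_2\cdots$, with $a_i=1$ for large $i$, in which each $a_i$ is a head of $a_ia_{i+1}\cdots$. Its *length* is the number of nonunit factors. A *Garside element* is an element whose divisors form a finite spanning set.

Theorem 1.2 of [3] asserts that $G$ is automatic if $S$ is the set of divisors of a Garside element and the following holds.

> **(L)** All normal forms of any given element have the same length.

Its proof passes through the claim (Lemma 9.4 and its proof) that (L) implies the following.

> **(C)** There is $c\ge0$ such that any two normal forms $a_1a_2\cdots$ and $b_1b_2\cdots$ of the same element satisfy $a_1\cdots a_i\le b_1\cdots b_{i+c}$ for all $i$.

This implication is false.

**Theorem B.** *There is a commutative cancellative monoid with a Garside element for which (L) holds, (C) fails, and normal forms of the same element do not fellow travel. Thus Lemma 9.4 and Proposition 9.7 of [3] are false.*

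**Theorem C.** *If (C) holds for some finite spanning set, then $G$ is automatic. No Garside element is needed.*

Every application of Theorem 1.2 in [3] has unique normal forms: Garside groups, the examples $G_1,G_2,G_3$, and Proposition 9.12. Theorem C covers them all, with $c=0$.

**I do not prove Theorem 1.2 of [3] under its stated hypothesis (L).** Theorem B shows that the language proposed there need not be an automatic structure. I do not know whether (L) always yields some other automatic structure. All references to [3] are to the arXiv version.

## 2. Proof of Theorem A

Every finite subset of $G$ has an upper bound, because $g^{-1}h=xy^{-1}$ with $x,y\in M$ gives $gx=hy$.

Call $g,h\in G$ *adjacent* if $g^{-1}h\in T$, that is, if $g,h\in aS$ for some $a\in G$. We allow $g=h$. A *midpoint* of $g$ and $h$ is an element of $gS\cap hS$. It is adjacent to both and lies above both. Translating $(*)$ by $a$ gives:

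$$\text{two adjacent elements below } z \text{ have a midpoint below } z.\tag{1}$$

The set $T$ contains $S$, so it generates $G$. A word of length $n$ representing $1$ traces a *loop* $\gamma=(g_i)_{i\in\mathbb Z/n}$, in which consecutive vertices are adjacent. We may assume $n\ge3$. Any three pairwise adjacent elements form a triangle labelled by a word in $R$. It therefore suffices to fill $\gamma$ by a disc made of at most $2n^2$ such triangles.

A *step* replaces a loop $(g_i)$ by $(m_i)$, where $m_i$ is a midpoint of $g_i$ and $g_{i+1}$. This is again a loop, since $m_{i-1},m_i\in g_iS$. The two loops bound an annulus made of the $2n$ triangles

$$(g_i,g_{i+1},m_i),\qquad (m_{i-1},g_i,m_i).$$

A *run* is a sequence of $n-1$ steps starting from $\gamma$. Runs have two properties.

* **(a)** Every vertex of the last loop of a run is an upper bound for $\gamma$. Indeed, after $r$ steps the $i$-th vertex lies above $g_i,\dots,g_{i+r}$.
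* **(b)** For every upper bound $z$ for $\gamma$, some run stays below $z$. This follows from (1).

Let $Z$ be the set of vertices of the last loops of all runs. It is nonempty by (b), and finite because $S$ is finite. Choose a minimal element $z$ of $Z$.

By (a) and (b), some run stays below $z$. By minimality, its last loop lies in $zU\subseteq zS$, so it can be coned off to $z$ with $n$ triangles. Together with the $n-1$ annuli, this fills $\gamma$ with $2n(n-1)+n\le 2n^2$ triangles. ∎

## 3. Proof of Theorem B

### Construction

We use additive notation. Let $F=\mathbb Z/10$ and $V=\{\pm e_1,\pm e_2\}\subset\mathbb Z^2$. Define subsets $A_v\subset F$ for $v\in V$ by

$$A_{e_1}=F\setminus\{0,1,3\},\qquad A_{e_2}=F\setminus\{0,1,4\},\qquad A_{-v}=-A_v.$$

They have two properties.

* **(i)** Any three translates of these sets have a common point, because $3\cdot3<10$. In particular, $A_v+A_w=F$.
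* **(ii)** If $A_v=f+A_w$, then $v=w$ and $f=0$. Indeed, the four complements have the cyclic gap sequences $(1,2,7)$, $(1,7,2)$, $(1,3,6)$ and $(1,6,3)$.

Let $M\subset\mathbb Z\times\mathbb Z^2\times F$ be the monoid generated by the *atoms* $(1,v,a)$, for $v\in V$ and $a\in A_v$. Call $v$ the *direction* of this atom, and call $t$ the *degree* of $(t,p,f)$. Write $|p|$ for the $\ell^1$ norm. By (i),

$$\text{for } t\ge2:\qquad (t,p,f)\in M\iff |p|\le t\ \text{ and }\ |p|\equiv t \pmod 2.\tag{2}$$

Put $\Delta=(2,0,0)$. Its set $S$ of divisors consists of $0$, the atoms, and $\Delta$.

### $\Delta$ is a Garside element

Property $(*)$ is immediate for comparable elements of $S$. So let $x=(t,p,f)$ be a common multiple of distinct atoms $(1,v,a)$ and $(1,w,b)$. We need a common multiple of degree $2$ that divides $x$. If $t=2$, take $x$.

If $t\ge3$, choose $q\in\mathbb Z^2$ with $q-v,\,q-w\in V$ and $|p-q|\le t-2$, as follows.

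* If $|p|\le t-2$, take $q=0$.
* If $|p|=t$ and $v\ne w$, then $v$ and $w$ point towards $p$ along different axes. Take $q=v+w$.
* If $|p|=t$ and $v=w$, take the next point on a shortest lattice path from $v$ to $p$.

By (i), we can choose $\varphi\in(a+A_{q-v})\cap(b+A_{q-w})$, and when $t=3$ we can also require $\varphi\in f-A_{p-q}$. Then $(2,q,\varphi)$ is a common multiple of the two atoms. It divides $x$ by the last requirement if $t=3$, and by (2) if $t\ge4$.

### (L) holds

If $\Delta\le x$, then $D(x)=S$ and the only head of $x$ is $\Delta$. We claim that if $\Delta\not\le x$ and $x$ has degree $t$, then every head of $x$ has degree $\min(t,3)$. This is clear for $t\le1$.

Consider an element $(2,v+w,\varphi)\ne\Delta$, with $v,w\in V$. It is divisible by $(1,v,a)$ exactly when $a\in A_v\cap(\varphi+A_{-w})$. This set has at least four elements, which proves the claim for $t=2$. By (ii), it has fewer than seven.

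By (2), however, an element of degree at least $3$ that is divisible by one atom is divisible by all seven atoms of that direction. So for $t\ge3$, every head of $x$ has degree at least $3$.

Suppose a head $h=(t',p,f)$ had degree $t'\ge4$. Since $\Delta\not\le h$, (2) gives $|p|=t'$. Also by (2),

$$\text{for } |p|\ge3,\ \ D\big((|p|,p,f)\big)\text{ depends only on the signs } (+,0,-) \text{ of the coordinates of } p.\tag{3}$$

Some coordinate of $p$ has absolute value at least $2$. Subtracting an atom that reduces this absolute value gives a proper divisor of $h$ with the same set $D$. This contradicts simplicity and proves the claim.

Now let $x$ have degree $t$, and let $j$ be maximal with $j\Delta\le x$. By the claim, every normal form of $x$ has length $j+\lceil (t-2j)/3\rceil$. So (L) holds.

### (C) and fellow travelling fail

Let $\alpha=(3,(2,1),0)$ and $\beta=(3,(1,2),0)$. By the claim, both are simple. By (3), all nonempty sums of copies of $\alpha$ and $\beta$ have the same set $D$. Hence

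$$(\underbrace{\alpha,\dots,\alpha}_{n},\underbrace{\beta,\dots,\beta}_{n})\qquad\text{and}\qquad(\underbrace{\beta,\dots,\beta}_{n},\underbrace{\alpha,\dots,\alpha}_{n})$$

are normal forms of the same element.

Their $n$-th prefixes differ by $(0,(n,-n),0)$, whose word length is unbounded. Moreover, $n\alpha\le n\beta+c\alpha$ would require $(3c,(2c-n,n+c),0)\in M$, which fails for $n>2c$. ∎

**Remark.** The error in [3] originates in Lemma 7.1, which asserts that every simple divisor of $x$ divides a head of $x$. Here the simple element $\alpha$ divides $3\Delta$, whose only head is $\Delta$. The group in this example is finitely generated abelian, hence automatic. The example therefore refutes the proof of Theorem 1.2 of [3], not its statement.

## 4. Proof of Theorem C

We return to a general $M$ and $S$. Let $\Sigma$ be the set of simple elements, and put $D_n(x)=\{u\in S^n:u\le x\}$ for $n\ge1$. Let $d$ be a right-invariant word metric on $G$.

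We use the standard criterion [6, Theorem 2.3.5], in the mirror form obtained by inverting words. Say that two words *$K$-fellow travel* if, for every $j$, their suffixes of length $j$ represent elements at $d$-distance at most $K$. The suffix is the whole word when $j$ exceeds its length.

> **Criterion.** Suppose a regular language $\mathcal L$ over a finite generating alphabet maps onto $G$. Suppose there is $K$ such that, for all $g\in G$ and $s\in S$, any two words of $\mathcal L$ representing $g$ and $sg$ are $K$-fellow travellers. Then $G$ is automatic.

It suffices to consider $s\in S$ here because $S$ contains $1$ and generates $G$.

### Step 1: finiteness

The facts in this step are essentially in [3]; we reprove them. For $x,y\in M$,

$$D_n(xy)=\{u\in S^n: u\le xv\text{ for some }v\in D_n(y)\}.\tag{4}$$

The inclusion $\supseteq$ is clear. Conversely, let $x=s_1\cdots s_k$ and $u=t_1\cdots t_n\le xy$, with all factors in $S$. Put $g_{i,0}=s_1\cdots s_i$ and $g_{0,j}=t_1\cdots t_j$. Inductively, $g_{i-1,j}$ and $g_{i,j-1}$ lie in $g_{i-1,j-1}S$, so by (1) they have a midpoint $g_{i,j}\le xy$. Then $u\le g_{k,n}=xv$ with $v\in D_n(y)$. This proves (4).

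If $xy\in S^n$, taking $u=xy$ in (4) gives $y\le v\le y$, so $y\in S^nU=S^n$. Thus $S^n$ is closed under right divisors. By cancellation, every element of $M$ has finitely many divisors. In particular, every divisor $b$ of $x$ with $D(b)=D(x)$ is a multiple of a head of $x$.

Closure under right divisors also gives $US\subseteq S$. So every nonunit has a nonunit divisor in $S$, and its heads are nonunits. Successively removing arbitrary heads from $x$ therefore reaches a unit. Taking this unit as the next factor produces a normal form.

Finally, $\Sigma$ is finite. If $p$ divides $x$ and $s\in D(x)$, then (4) gives $v\in S$ with $s\le pv\le x$. Start with $p=1$ and do this for each $s\in D(x)$ in turn. We obtain a divisor $p\in S^{|S|}$ of $x$ with $D(p)=D(x)$. If $x$ is simple, then $x\in pU\subseteq S^{|S|}$.

### Step 2: left multiplication

The *tails* of a normal form $x=a_1a_2\cdots$ are the elements $x_i=a_{i+1}a_{i+2}\cdots$. Its length $\ell$ is the least $i$ for which $x_i$ is a unit. Its *normal word* is the word $a_1\cdots a_\ell\,x_\ell$ over $\Sigma$. We adapt the classical interleaving argument for greedy normal forms of braids [6, Chapter 9].

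We claim that if $x\in My$, then the tails of any normal forms of $x$ and $y$ satisfy

$$x_i\in My_{i+c}\quad\text{for all } i.\tag{5}$$

Write $x=uy$ and $y=by_1$. Since $D(b)=D(y)$, (4) gives $D(ub)=D(x)$. So $x$ has a head $a\le ub$, and then $a^{-1}x\in My_1$. Iterating gives a normal form of $x$ whose tails satisfy $x'_i\in My_i$. By (C), $x_i\in Mx'_{i+c}$, and (5) follows.

Now suppose $x=sy$ with $s\in S$. Then $s\le a_1$, so $y\in Mx_1$. Applying (5) to the pairs $(x,y)$ and $(y,x_1)$ gives

$$x_i\in My_{i+c},\qquad y_i\in Mx_{i+c+1}.$$

Hence the two lengths differ by at most $c+1$. Moreover, $x_iy_{i+c}^{-1}$ is a divisor of $a_{i+1}\cdots a_{i+2c+1}$, and $y_iy_{i+c}^{-1}\in\Sigma^c$. By Step 1,

$$x_iy_i^{-1}\text{ lies in a finite set depending only on } M,\ S \text{ and } c.\tag{6}$$

Consequently, any normal words of $y$ and $sy$ fellow travel with a uniform constant.

### Step 3: a central element

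Let $w$ be a head of a common multiple of all elements of $S$. Then $D(w)=S$, so $w$ is a head of each of its right multiples.

Given $s\in S$ and $N\ge1$, choose $p,q\in M$ with $w^Np=sw^Nq$. The elements $w^Np$ and $w^Nq$ have normal forms beginning with $N$ copies of $w$, whose $N$-th tails are $p$ and $q$. By (6), the elements $w^{-N}sw^N=pq^{-1}$ range over a finite set as $N$ varies. So some positive power of $w$ commutes with $s$.

Since $S$ is finite, some positive power $z$ of $w$ is central in $G$. It satisfies $s^{-1}z\in M$ for all $s\in S$. Fix $r\ge1$ with $z\in S^r$.

### Step 4: the language

By Step 3, for each $g\in G$ there is a least $m(g)\ge0$ with $gz^{m(g)}\in M$. Let $\zeta$ be a letter representing $z^{-1}$. Let $\mathcal L$ consist of the words $W\zeta^{m(g)}$, where $g\in G$ and $W$ is a normal word of $gz^{m(g)}$. It maps onto $G$.

Equivalently, $\mathcal L$ consists of the words $W\zeta^m$ in which $W$ is a normal word of some $x\in M$, and either $m=0$ or $z\notin D_r(x)$.

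This language is regular. An automaton reads from right to left, records whether $\zeta$ occurs, and then keeps track of $D_r(y)$, where $y$ is the part of $W$ read so far. Equation (4) lets it update this finite information. It checks that the last letter of $W$ is a unit, that each earlier letter $a$ is a nonunit with $D(ay)=D(a)$, and that the final condition on $z$ holds. Regularity is preserved under reversal.

It remains to compare words $W\zeta^m$ and $W'\zeta^{m'}$ of $\mathcal L$ representing $g$ and $sg$. Since $s\in M$ and $s^{-1}z\in M$, we have $m-m'\in\{0,1\}$. The elements $x,x'$ represented by $W,W'$ satisfy

$$sx=z^{m-m'}x'.$$

Applying Step 2 at most $r+1$ times shows that $W$ and $W'$ fellow travel with a uniform constant. Appending $\zeta^m$ and $\zeta^{m'}$ shifts their alignment by at most one letter. It also multiplies corresponding suffixes by central powers of $z$ whose exponents differ by at most one. So the full words fellow travel with a uniform constant, and the criterion applies. ∎
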